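# Sharp Accuracy Bounds for the Ensemble Kalman Filter in the Near-Linear Setting

Claude

*Autonomous unpublished manuscript*

## Abstract

The ensemble Kalman filter replaces Bayes' rule by an affine update of equally weighted particles. Suppose that the dynamics is Lipschitz and within $\varepsilon$ of an affine map, and that the observations are linear. The error after $J$ steps with $N$ particles is then known to be at most $C(\varepsilon+N^{-1/2})$, but the available constant depends on the model and grows like an iterated exponential in $J$. This paper finds the worst-case size of the error. Both the dynamics and the observation operator may be measurable perturbations of arbitrary affine maps, no stability is assumed, and all constants are absolute.

For data generated by the model, with $d_y$ observations per step and $\varepsilon\sqrt J$ small, the error in units of the Kalman standard deviation is at most of order $\varepsilon\sqrt J+\sqrt{Jd_y/N}$. This holds above an explicit ensemble size, which is at most of order $(Jd_y)^2$ whatever the state dimension. A companion estimate covers prescribed data, and both are matched by lower bounds. An ensemble size proportional to $Jd_y$ does not suffice: an arbitrarily small nonlinearity can then cause an arbitrarily large error.

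## 1 Introduction

### 1.1 Literature Review, Contributions and Outline

A filtering algorithm approximates the law of the current state of a dynamical system, given noisy observations. The ensemble Kalman filter [10, 3] does so with $N$ particles, and is used when the state dimension far exceeds $N$. A bound on its error is therefore most useful when its dependence on the dimension and on the number of steps is known.

Convergence to the mean field limit was proved in [15, 14]. Carrillo, Hoffmann, Stuart and Vaes [5] compared this limit with the true filter for bounded vector fields. The closest work to ours is that of Calvello, Monmarché, Stuart and Vaes [4, Theorem 2.4], who prove
$$
\Bigl(\mathbb E\bigl|\mu_J^{\mathrm{EK},N}[\phi]-\mu_J[\phi]\bigr|^2\Bigr)^{1/2}\le C\bigl(\varepsilon+N^{-1/2}\bigr).\tag{1.1}
$$
They assume bounded data, nondegenerate noise, linear observations, and Lipschitz dynamics within $\varepsilon$ of an affine map. Their proof bounds each moment of the true filter through the exponential of a moment at the previous step [4, Lemma B.3]. The resulting constant is an iterated exponential in $J$.

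Other work treats parts of this question. Jorgensen, Baptista, Hoffmann and Marzouk [12] allow Lipschitz observation operators and random data, and prove convergence to the mean field limit on a fixed horizon. For linear Gaussian models, the papers [2, 1] give bounds in terms of an effective dimension, with constants depending on the model and the number of steps. Del Moral and Horton [8] and Del Moral, Nasri and Rémillard [9] obtain time-uniform bounds for linear Gaussian models, under structural conditions and with more particles than state variables. Del Moral and Gerber [7] compare the true filter with a linearized Kalman filter, uniformly in time, for a class of nearly affine models. The problem of making (1.1) useful over many steps is raised in [6].

Let $d_u$ and $d_y$ be the dimensions of the state and of one observation, and put
$$
n=Jd_y,\qquad r=\min\{d_u+d_y,\ n\},\qquad \delta=\varepsilon\sqrt J.
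$$
Our results are as follows.

1. Theorem 2.2 bounds the mean field error, in a weighted total variation distance, by an absolute constant times $\varepsilon\sqrt J$ when the data come from the model. It also covers prescribed data.
2. Theorem 2.3 replaces the right-hand side of (1.1) by an absolute constant times
$$
R\Bigl(\varepsilon\sqrt J+\frac1{\sqrt N}+\frac nN\Bigr),
$$
as long as this is small. Here $R\ge\sqrt{Jr}$ bounds the normalized innovations of the data. For data from the model and $N\gtrsim rn$, the bound is $\varepsilon\sqrt J+\sqrt{n/N}$. The observation operator may be nonlinear, and neither vector field needs to be continuous.
3. Theorem 2.5 shows that every term in these two bounds is necessary. It also shows that the second bound fails if $N\gtrsim rn$ is weakened to $N\gtrsim n$.

The main tool is an exact identity, Proposition 2.1. In suitable coordinates, the $J$ steps of the algorithm form a single Kalman update. The covariance matrix in this update is the identity plus a martingale plus a small drift, so errors add and are never multiplied by stability constants.

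Some ingredients are classical. The link between innovations and triangular factorization is described in [13]. The treatment of the sample covariance as a Riccati recursion with Wishart-type noise follows [8, 9]. One of our examples uses the well-known loss of ensemble variance through spurious correlations [17].

Subsections 1.2 and 1.3 fix notation and the filtering problem. Section 2 contains the theorems and their proofs, and Section 3 lists what remains open. Technical estimates are in the appendices.

### 1.2 Notation

We write $|\cdot|$ for the Euclidean norm and $|x|_S=|S^{-1/2}x|$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\preceq$ is the order on symmetric matrices. For a random vector or matrix, $\|X\|_q$ is the $L^q$ norm of its Euclidean or Frobenius norm. We write $\mu[\phi]=\int\phi\,d\mu$. From now on $C$ and $c$ are positive **absolute** constants, and $C_q$ depends only on $q$.

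The cross-covariance of $X$ and $X'$ is $\mathcal C(X,X')$, and $\mathcal C(X)=\mathcal C(X,X)$. For the mean field filter it is computed under the law given the data. For an ensemble it is computed under the empirical measure, with normalization $1/N$.

We use two standard facts.

**Martingales.** Let $(d_t)$ be martingale differences in a Euclidean space. Suppose that, given the past, each $d_t$ is a polynomial of degree at most two in a standard Gaussian vector. Then for $q\ge2$,
$$
\Bigl\|\sum_td_t\Bigr\|_q\le C_q\Bigl\|\Bigl(\sum_t\mathbb E_{t-1}|d_t|^2\Bigr)^{1/2}\Bigr\|_q.\tag{1.2}
$$
Indeed, the Burkholder–Rosenthal inequality [16] gives this with the extra term $C_q(\sum_t\mathbb E|d_t|^q)^{1/q}$. That term is absorbed, because hypercontractivity [11] gives $\mathbb E_{t-1}|d_t|^q\le C_q(\mathbb E_{t-1}|d_t|^2)^{q/2}$.

**Gaussian matrices and nets** [18]. For $N\ge n$, the singular values of an $N\times n$ standard Gaussian matrix lie within $\sqrt n+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$. For $\eta\le1$, the unit sphere of $\mathbb R^n$ has an $\eta$-net with at most $(3/\eta)^n$ points. The norm of a positive semidefinite matrix is at most twice the maximum of its quadratic form on a $\frac14$-net.

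### 1.3 Filtering Distribution

Let $\omega=(\omega_0,\dots,\omega_{2J})$ be a standard Gaussian vector. States $u_j\in\mathbb R^{d_u}$ and observations $y_j\in\mathbb R^{d_y}$ are generated by
$$
u_0=m_0+C_0^{1/2}\omega_0,\qquad u_j=\Psi(u_{j-1})+\Sigma^{1/2}\omega_{2j-1},\qquad y_j=h(u_j)+\Gamma^{1/2}\omega_{2j}.\tag{1.3}
$$
Write $Y_j=(y_1,\dots,y_j)$. For any data $Y_J^\dagger$, the true filter $\mu_J$ is the probability measure given by Bayes' formula,
$$
\mu_J[\phi]\ \propto\ \mathbb E\Bigl[\phi(u_J)\exp\Bigl(-\tfrac12\sum_{j=1}^J|y_j^\dagger-h(u_j)|_\Gamma^2\Bigr)\Bigr].\tag{1.4}
$$

## 2 The Ensemble Kalman Filter

We first define the algorithm and state the assumptions. We then derive the representation on which both error estimates rest, prove those estimates, and finish with the lower bounds.

### 2.1 The Algorithm

We study the same algorithm as [4]. Each particle has its own copy of $\omega$, independent of the data. It starts at $u_0=m_0+C_0^{1/2}\omega_0$ and evolves by
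$$
\begin{aligned}
\widehat u_j&=\Psi(u_{j-1})+\Sigma^{1/2}\omega_{2j-1},&\qquad \widehat y_j&=h(\widehat u_j)+\Gamma^{1/2}\omega_{2j},\\
u_j&=\widehat u_j+K_j(y_j^\dagger-\widehat y_j),& K_j&=\mathcal C^{uh}(\mathcal C^{hh}+\Gamma)^{-1},
\end{aligned}\tag{2.1}
$$
where $\mathcal C^{uh}=\mathcal C(\widehat u_j,h(\widehat u_j))$ and $\mathcal C^{hh}=\mathcal C(h(\widehat u_j))$. With exact covariances, the law of $u_J$ is the mean field filter $\mu_J^{\mathrm{EK}}$. With $N$ particles and empirical covariances, the empirical measure of the $u_J^{(i)}$ is $\mu_J^{\mathrm{EK},N}$. We omit the particle index when possible.

**Assumption H.** We have $C_0,\Sigma\succeq0$, $\Gamma\succ0$ and
$$
\Psi(u)=Mu+b+\Sigma^{1/2}f(u),\qquad h(u)=Hu+w+\Gamma^{1/2}g(u),
$$
where $f$ and $g$ are Borel functions with $|f|\le\varepsilon$ and $|g|\le\varepsilon$. All these coefficients may depend on $j$; the notation suppresses this.

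The *affine model* is (1.3) with $f=g=0$. Let $\gamma_j=\mathcal N(m_j,P_j)$ be its Kalman filter. We assume throughout that $P_J\succ0$, which is automatic if $\Sigma\succ0$. The normalized innovations are
$$
\iota_j(Y_j)=S_j^{-1/2}\bigl(y_j-H(Mm_{j-1}+b)-w\bigr),\qquad S_j=H(MP_{j-1}M^\top+\Sigma)H^\top+\Gamma.
$$
We write $\iota=(\iota_1,\dots,\iota_J)\in\mathbb R^n$ and $\iota^\dagger=\iota(Y_J^\dagger)$. We consider two kinds of data.

- **(F)** The data are fixed, and $R$ satisfies $R\ge\max\{|\iota^\dagger|,\sqrt{Jr}\}$ and $R\delta\le1$.
- **(M)** The data are drawn from the nonlinear model (1.3), and expectations include them.

Absolute constants require a unit of length. Fix any matrix $A$ with $d_u$ columns and $\operatorname{tr}(AP_JA^\top)\le1$, and put $|u|_*=|Au|$. For example, $A$ may be $I/\sqrt{\operatorname{tr}P_J}$, or it may select one coordinate and divide it by its Kalman standard deviation. Define
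$$
\varpi(u)=1+|u-m_J|_*^2,\qquad d_*(\mu,\nu)=\sup_{|\psi|\le\varpi}\bigl|\mu[\psi]-\nu[\psi]\bigr|.
$$

**Assumption P.** The test function $\phi$, which may depend measurably on the data, satisfies
$$
|\phi(u)-\phi(v)|\le|u-v|_*\bigl(1+|u-m_J|_*+|v-m_J|_*\bigr).
$$

These are the distance and the test functions of [4], recentred and rescaled.

### 2.2 Representation: The Filter as a Single Kalman Update

Fix $A_0\in\mathbb R^{k\times d_u}$ with $A_0P_JA_0^\top=I_k$. Subscripts $Y$ and $z$ denote the first $n$ and the last $k$ coordinates of $\mathbb R^{n+k}$. The first $n$ coordinates form $J$ blocks of size $d_y$, and $E_j\in\mathbb R^{(n+k)\times d_y}$ is the embedding of block $j$.

Define affine maps into $\mathbb R^{n+k}$ by backward recursion:
$$
\begin{aligned}
\Theta_J(u,Y_J)&=\bigl(\iota(Y_J),\,A_0(u-m_J(Y_J))\bigr),\\
\Theta_{j-1}(u,Y_{j-1})&=\Theta_j\bigl(Mu+b,\,Y_{j-1},\,H(Mu+b)+w\bigr).
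\end{aligned}
$$
Let $O_j$ and $Q_j$ be the derivatives of $\Theta_j$ in $u$ and in $y_j$. For $l\le j$, block $l$ of $\Theta_j$ is $\iota_l(Y_l)$. Hence
$$
E_l^\top O_j=0\ \ (l\le j),\qquad E_l^\top Q_j=0\ \ (l<j),\qquad E_j^\top Q_j=S_j^{-1/2}.\tag{2.2}
$$
Put $F_0=O_0C_0^{1/2}$, $F_{2j-1}=(O_j+Q_jH)\Sigma^{1/2}$, $F_{2j}=Q_j\Gamma^{1/2}$ and $F=(F_0,\dots,F_{2J})$. If $\widehat u=Mu+b+\Sigma^{1/2}x$, then
$$
\Theta_j(\widehat u,Y_{j-1},H\widehat u+w+\Gamma^{1/2}x')=\Theta_{j-1}(u,Y_{j-1})+F_{2j-1}x+F_{2j}x'.\tag{2.3}
$$
In the affine model this gives $\Theta_J(u_J,Y_J)=\Theta_0(m_0)+F\omega$. That vector is standard Gaussian, since the innovations and the final filtering error are independent. Therefore
$$
\Theta_0(m_0)=0,\qquad FF^\top=I.\tag{2.4}
$$

For a particle of (2.1), put $p_0=0$, $p_{2j-1}=f(u_{j-1})$ and $p_{2j}=g(\widehat u_j)$, so that $|p|\le\sqrt2\,\delta$. Starting from $Z_{-1}=0$, define for $t=0,\dots,2J$
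$$
Z_t'=Z_{t-1}+F_tp_t,\qquad Z_t=Z_t''+G_t\omega_t.
$$
If $t$ is zero or odd, we take $Z_t''=Z_t'$, $G_t=F_t$ and $\rho_t=0$. If $t=2j\ge2$, we take
$$
\begin{gathered}
U_j=\mathcal C(Z_t')+F_tF_t^\top,\qquad D_j=E_j^\top U_jE_j,\qquad L_j=U_jE_jD_j^{-1},\\
Z_t''=Z_t'+L_j(\iota_j^\dagger-E_j^\top Z_t'),\qquad G_t=(I-L_jE_j^\top)F_t,\qquad \rho_t=L_jD_jL_j^\top.
\end{gathered}
$$
Finally, set
$$
V_t=\mathcal C(Z_t)+\sum_{l\le t}\rho_l+\sum_{l>t}F_lF_l^\top,\qquad V=V_{2J}.\tag{2.5}
$$
The three terms are the present covariance, the covariance removed by past analysis steps, and the covariance of future noise. By (2.4), $V_{-1}=I$.

**Proposition 2.1 (Representation).** *Let $L=(L_1,\dots,L_J)$ and $D=\operatorname{diag}(D_1,\dots,D_J)$. For both the mean field and the finite particle filter, $L_Y$ is block lower triangular with identity diagonal blocks, and*
$$
V_{YY}=L_YDL_Y^\top,\qquad B:=V_{zY}V_{YY}^{-1}=L_zL_Y^{-1}.
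$$
*Moreover, every particle satisfies*
$$
A_0(u_J-m_J)=B\iota^\dagger+(F_z-BF_Y)(\omega+p).\tag{2.6}
$$

*Proof.* We show by induction that $Z_{2j}=\Theta_j(u_j,Y_j^\dagger)$. For $j=0$ this follows from (2.4). If it holds for $j-1$, then (2.3) gives
$$
Z_{2j}'=\Theta_j(\widehat u_j,Y_{j-1}^\dagger,h(\widehat u_j)),\qquad \widehat Z:=Z_{2j}'+F_{2j}\omega_{2j}=\Theta_j(\widehat u_j,Y_{j-1}^\dagger,\widehat y_j).
$$
By (2.2),
$$
U_jE_j=\bigl(O_j\mathcal C^{uh}+Q_j(\mathcal C^{hh}+\Gamma)\bigr)S_j^{-1/2},\qquad D_j=S_j^{-1/2}(\mathcal C^{hh}+\Gamma)S_j^{-1/2}\succ0.
$$
Hence $L_j=(O_jK_j+Q_j)S_j^{1/2}$, and (2.2) gives the triangular structure. With $\nu_j=\iota_j^\dagger-E_j^\top\widehat Z=S_j^{-1/2}(y_j^\dagger-\widehat y_j)$ we obtain
$$
Z_{2j}=\widehat Z+L_j\nu_j=\widehat Z+O_j(u_j-\widehat u_j)+Q_j(y_j^\dagger-\widehat y_j)=\Theta_j(u_j,Y_j^\dagger).
$$

In particular $Z_{2J}=(\iota^\dagger,A_0(u_J-m_J))$. Its first $n$ coordinates are the same for all particles, so (2.5) gives $V_{YY}=L_YDL_Y^\top$ and $V_{zY}=L_zDL_Y^\top$. Summing the increments of $Z$ gives $Z_{2J}=F(\omega+p)+L\nu$. Solving the first $n$ equations for $\nu$ and substituting in the last $k$ yields (2.6). $\square$

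In what follows $\Lambda_+=\max_{-1\le t\le2J}\|V_t\|\ge1$ and $\Lambda=\max\{\Lambda_+,\|V^{-1}\|\}$. Note that
$$
\|B\|_F\le\Lambda\|V_{zY}\|_F.\tag{2.7}
$$

### 2.3 Error Estimate: Mean Field Ensemble Kalman Filter

**Theorem 2.2 (Mean Field Error).** *Suppose that Assumption H holds and that $\varepsilon\sqrt J\le1/20$. Then*
$$
d_*(\mu_J^{\mathrm{EK}},\mu_J)\le CR\,\varepsilon\sqrt J\quad\text{in case (F)},\qquad \bigl\|d_*(\mu_J^{\mathrm{EK}},\mu_J)\bigr\|_2\le C\varepsilon\sqrt J\quad\text{in case (M)}.
$$

The proof uses three results from Appendix A.

1. The nonlinearity moves $V_t$ by at most $5\delta\sqrt{\Lambda_+}$ in Frobenius norm (Lemma A.1).
2. The true filter is close to $\gamma_J$ (Lemma A.2).
3. In case (M), the vector $B\iota^\dagger$ is controlled by martingales, which removes the factor $|\iota^\dagger|$ (Lemma A.3).

*Proof.* Lemma A.1 gives $\|V_t-I\|_F\le5\delta\sqrt{\Lambda_+}$ for all $t$. Thus $\Lambda_+\le1+\sqrt{\Lambda_+}/4$, and so $\sqrt{\Lambda_+}\le5/4$. Consequently $\|V-I\|_F\le7\delta$, $\Lambda\le2$ and $\|B\|_F\le14\delta$, for all data.

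We use the coordinates $z=A_0(u-m_J)$ with $A_0=P_J^{-1/2}$, in which $\gamma_J=\mathcal N(0,I)$. Let $\widetilde\gamma=\mathcal N(B\iota^\dagger,I+BB^\top)$. Since $\|AP_J^{1/2}\|_F\le1$, we have $\gamma_J[\varpi^2]\le C$ and $\widetilde\gamma[\varpi^2]\le C(1+|B\iota^\dagger|)^4$.

Given the data, the gains are deterministic, so $p_t$ is a Borel function of the earlier blocks of $x=\omega+p$. The law of $x$ therefore has density $\exp(p\cdot x-|p|^2/2)$ with respect to the standard Gaussian. This density has variance at most $e^{2\delta^2}-1$. By (2.4), the affine map in (2.6) sends the standard Gaussian to $\widetilde\gamma$. The Cauchy–Schwarz inequality gives
$$
d_*(\mu_J^{\mathrm{EK}},\widetilde\gamma)\le C\delta\,\widetilde\gamma[\varpi^2]^{1/2}.
$$
It also gives
$$
d_*(\widetilde\gamma,\gamma_J)^2\le2\bigl(\widetilde\gamma[\varpi^2]+\gamma_J[\varpi^2]\bigr)\int\bigl(\sqrt{\widetilde\gamma}-\sqrt{\gamma_J}\bigr)^2.
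$$
The last integral is at most $\mathrm{KL}(\widetilde\gamma\,\|\,\gamma_J)\le\frac12(|B\iota^\dagger|^2+\|B\|_F^2)$. With $\chi$ as in Lemma A.2, we conclude that
$$
d_*(\mu_J^{\mathrm{EK}},\mu_J)\le C(\delta+|B\iota^\dagger|)(1+|B\iota^\dagger|)^2+C\chi.
$$
In case (F), $|B\iota^\dagger|\le14R\delta\le14$. In case (M), Lemma A.3 gives $\|B\iota^\dagger\|_6\le C\delta$. Lemma A.2 completes the proof. $\square$

### 2.4 Error Estimate: Finite Particle Ensemble Kalman Filter

Write $\operatorname{err}(\phi)=\bigl\|\mu_J^{\mathrm{EK},N}[\phi]-\mu_J[\phi]\bigr\|_2$.

**Theorem 2.3 (Finite Particle Error).** *There is an absolute constant $C$ with the following property. Suppose that Assumptions H and P hold, that $\varepsilon\sqrt J\le1/20$ and that $N\ge CJd_y$. Put*
$$
\Delta=\begin{cases}
R\Bigl(\varepsilon\sqrt J+\dfrac1{\sqrt N}+\dfrac{Jd_y}N\Bigr)&\text{in case (F)},\\[2ex]
\Bigl(\varepsilon\sqrt J+\sqrt{\dfrac{Jd_y}N}\Bigr)\Bigl(1+\sqrt{\dfrac{rJd_y}N}\Bigr)&\text{in case (M)}.
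\end{cases}
$$
*Then $\operatorname{err}(\phi)\le C(\Delta+\Delta^2)$. If $|\phi(u)-\phi(v)|\le|u-v|_*$, then $\operatorname{err}(\phi)\le C\Delta$.*

Since $r\le Jd_y$, these estimates hold uniformly in $d_u$. Two further ingredients, proved in Appendix B for $k=1$, are needed.

1. The moments of $\Lambda$ are bounded (Lemma B.1).
2. Sampling changes an entry of $V$ by $O(N^{-1/2})$, a column by $O(\sqrt{n/N})$, and the whole matrix by $O(\sqrt{rn/N})$ (Lemma B.2).

Only finitely many exponents $q$ occur below, so the constants $C_q$ are absolute.

*Proof.* **Step 1. The gain.** Take $k=1$ and $A_0=a^\top$ with $a^\top P_Ja=1$. By (2.7), Lemmas B.1 and B.2, and Hölder's inequality,
$$
\|\Lambda B\|_q\le C_q\bigl(\delta+\sqrt{n/N}\bigr),\qquad \|\Lambda^2(V-I)\|_q\le C_q\bigl(\delta+\sqrt{rn/N}\bigr)\tag{2.8}
$$
for every fixed data sequence. In case (M), Lemma A.3 now gives $\|B\iota^\dagger\|_4\le C\Delta$.

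In case (F), write $B\iota^\dagger=V_{zY}\iota^\dagger-B(V_{YY}-I)\iota^\dagger$. The vector $\iota^\dagger$ is deterministic, so Lemma B.2 gives
$$
\|B\iota^\dagger\|_4\le CR\Bigl(\delta+N^{-1/2}+\bigl(\delta+\sqrt{n/N}\bigr)^2\Bigr)\le C\Delta.
$$
In both cases $\delta+\sqrt{n/N}\le\Delta$; in case (F) this uses $R\ge\sqrt{Jr}\ge\sqrt n$.

**Step 2. Coupling.** Let $\overline u^{(i)}-m_J$ be the final filtering error of the affine model driven by $\omega^{(i)}$. Given the data, the $\overline u^{(i)}$ are independent with law $\gamma_J$. Also $a^\top(\overline u^{(i)}-m_J)=F_z\omega^{(i)}$. By (2.6),
$$
\Bigl(\frac1N\sum_i\bigl|a^\top(u_J^{(i)}-\overline u^{(i)})\bigr|^2\Bigr)^{1/2}\le|B\iota^\dagger|+\sqrt2\,\delta(1+|B|)+|B|\frac{\|\Xi\|}{\sqrt N},
$$
where $\Xi$ is the $n\times N$ standard Gaussian matrix with columns $F_Y\omega^{(i)}$. By Step 1, the right-hand side has $L^4$ norm at most $C\Delta$.

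Apply this to each nonzero row of $A$, after normalization. Minkowski's inequality in $L^2$ and $\operatorname{tr}(AP_JA^\top)\le1$ give
$$
\|\mathcal E\|_4\le C\Delta,\qquad\text{where }\ \mathcal E^2=\frac1N\sum_i|u_J^{(i)}-\overline u^{(i)}|_*^2.
$$

**Step 3. Conclusion.** Let $\overline\mu$ be the empirical measure of the $\overline u^{(i)}$. Assumption P gives
$$
\bigl|\mu_J^{\mathrm{EK},N}[\phi]-\overline\mu[\phi]\bigr|\le\mathcal E\bigl(1+2\,\overline\mu[\varpi]^{1/2}+\mathcal E\bigr).
$$
This has $L^2$ norm at most $C(\Delta+\Delta^2)$. For Lipschitz $\phi$ the right-hand side can be replaced by $\mathcal E$. Assumption P also gives $\operatorname{Var}_{\gamma_J}\phi\le C$. Hence $\|\overline\mu[\phi]-\gamma_J[\phi]\|_2\le CN^{-1/2}$, and Lemma A.2 gives $\|\gamma_J[\phi]-\mu_J[\phi]\|_2\le C\Delta$. $\square$

**Remark 2.4 (Comparison with (1.1)).** If $\Sigma\succeq\sigma I$, a perturbation of $\Psi$ of size $\varepsilon$ satisfies Assumption H with $\varepsilon/\sqrt\sigma$. The test functions of [4] satisfy $|\phi(u)-\phi(v)|\le L_\phi|u-v|(1+|u|+|v|)$. With $s^2=\operatorname{tr}P_J$ and $A=I/s$, they satisfy Assumption P after division by $L_\phi s(1+2|m_J|+s)$.

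By (2.4), $|\iota^\dagger|\le|\omega|$ for any $\omega$ that generates the data in the affine model. The path $u_j\equiv m_0$ gives
$$
|\iota^\dagger|^2\le\sum_{j=1}^J\bigl(|m_0-Mm_0-b|_\Sigma^2+|y_j^\dagger-Hm_0-w|_\Gamma^2\bigr).
$$
For a fixed model and bounded data, as in [4], we may therefore take $R=O(\sqrt J)$. Then
$$
\Delta=O\bigl(\varepsilon J+\sqrt{J/N}+J^{3/2}/N\bigr).
$$
For fixed $J$, our restrictions on $\varepsilon$ and $N$ exclude only a range where $\varepsilon+N^{-1/2}$ is bounded below. In that range (1.1) is just a moment bound.

### 2.5 Lower Bounds

**Theorem 2.5 (Optimality).** *Let $J\ge2$, $d_u>d_y$, $N\ge CJd_y$, $\varepsilon\ge0$ and $R\ge1$. In each statement below, the model and the test function satisfy Assumptions H and P.*

*(a) There are a model, a test function and fixed data with $|\iota^\dagger|\le R$ such that*
$$
\operatorname{err}(\phi)\ge c\Bigl(\min\{1,R\varepsilon\sqrt J\}+\frac R{\sqrt N}+\frac{RJd_y}N\Bigr).
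$$

*(b) There are a model and a test function such that, in case (M),*
$$
\operatorname{err}(\phi)\ge c\Bigl(\min\{1,\varepsilon\sqrt J\}+\sqrt{Jd_y/N}\Bigr).
$$
*The terms containing $\varepsilon$ in (a) and (b) are also worst-case lower bounds for the mean field errors in Theorem 2.2.*

*(c) Fix a sufficiently large integer $K$, and then a sufficiently small $\varepsilon>0$. For all large $d_y$ there is a model with $J=2$ and $d_u=2d_y+1$ such that, with $N=Kd_y$ and in case (M), a linear test function has $\operatorname{err}(\phi)\ge c_K\varepsilon^2\sqrt{d_y}$.*

Thus Theorem 2.3 is sharp in case (F) whenever $\Delta\le1$, and in case (M) whenever $N\ge rJd_y$. In (c), the quantity $\varepsilon\sqrt J+\sqrt{Jd_y/N}$ is as small as we please while the error is unbounded. So the second factor of $\Delta$ in case (M) cannot be dropped. Its order $\sqrt{d_y}$ in this regime is correct.

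*Proof.* In all three examples the initial coordinates, and all nonzero noises, are independent standard Gaussians. The matrix $A$ selects a scalar coordinate $\theta$, and bars denote ensemble means. Dimensions can be increased by adding unobserved coordinates and observations of pure noise. It suffices to attain each term of (a) and (b) separately.

**Example 1. Nonlinearity.** Let $u=(\theta,s)\in\mathbb R^2$ and
$$
\theta_j=\theta_{j-1},\qquad s_j=-\varepsilon\cos\theta_{j-1}+\xi_j,\qquad y_j=s_j+\eta_j.
$$
Then $\iota_j=y_j/\sqrt2$. Put $t=\frac\varepsilon2\sum_jy_j^\dagger$. The posterior density of $\theta$ is proportional to $\exp(-\frac12\theta^2-t\cos\theta-\frac14\delta^2\cos^2\theta)$. Under the prior, $\operatorname{Cov}(\theta^2,\cos\theta)=-e^{-1/2}$. Hence, for $|t|,\delta\le1$,
$$
\mu_J[\theta]=0,\qquad \mu_J[\theta^2]=1+e^{-1/2}t+O(t^2+\delta^2).
$$

Averaging over the observation perturbations in (2.1) gives
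$$
\mathbb E\bigl[\mathcal C(u_j)\mid\text{forecast ensemble}\bigr]\preceq\mathcal C(\widehat u_j)-K_j(\mathcal C^{hh}+\Gamma)K_j^\top.
$$
So, for any data, the expected ensemble variance of $\theta$ stays at most $1$. Since $\mu_J^{\mathrm{EK},N}[\theta^2]=\mathcal C(\theta_J)+\overline\theta_J^2$, we obtain
$$
\operatorname{err}(\theta)^2+\operatorname{err}(\theta^2)\ge\mathbb E\bigl(\mu_J[\theta^2]-1\bigr)_+.
$$
The same argument applies to the mean field filter.

For (a), take $y_j^\dagger=R\sqrt{2/J}$, so that $|\iota^\dagger|=R$ and $t=R\delta/\sqrt2$. For (b), the law of $t$ given $\theta$ is $\mathcal N(-\frac12\delta^2\cos\theta,\frac12\delta^2)$, so $\mathbb P(\delta\le t\le2\delta)\ge c$. This gives the terms containing $\varepsilon$ when $R\delta$, respectively $\delta$, is below a small constant. Otherwise we reduce the amplitude of the cosine.

**Example 2. Sampling.** Let $u=(\theta,s)\in\mathbb R\times\mathbb R^{d_y}$, with $\theta_j=\theta_{j-1}$, $s_j=\xi_j$ and $y_j=s_j+\eta_j$. Let $v_j=\mathcal C(\theta_j)$, and let $k_j$ be the $\theta$-row of the gain. These depend only on the centred particle noises. They are therefore independent of the data and of the ensemble means of the noises. Put
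$$
\kappa_l=\frac1{N-1}\mathbb E\operatorname{tr}\bigl[\mathcal C(\xi_1)(I+\mathcal C(\xi_1))^{-l}\bigr],\qquad l=1,2.
$$
The singular value bounds give $cd_y/N\le\kappa_l\le Cd_y/N$. The centred sample of $\xi_j$ is rotation invariant in $\mathbb R^{N-1}$, so
$$
\mathbb E|k_j|^2=\kappa_2\,\mathbb Ev_{j-1},\qquad \mathbb Ev_j=(1-\kappa_1-\kappa_2/N)\,\mathbb Ev_{j-1}.
$$
As $\mathbb Ev_0=1-1/N$ and $N\ge Cn$, we get $\frac12\le\mathbb Ev_j\le1-cjd_y/N$. Moreover,
$$
\overline\theta_j=\overline\theta_0+\sum_{l\le j}k_l\bigl(y_l^\dagger-\overline\xi_l-\overline\eta_l\bigr).
$$
In case (M) the $y_l^\dagger$ are independent $\mathcal N(0,2I)$ vectors and $\mu_J[\theta]=0$. Thus $\operatorname{err}(\theta)^2\ge2\sum_l\mathbb E|k_l|^2\ge cn/N$, which completes (b).

For (a), change the last observation operator to $h(u)=(\theta,0,\dots,0)$. Take $y_j^\dagger=0$ for $j<J$ and $y_J^\dagger=(\sqrt2R,0,\dots,0)$. Then $|\iota^\dagger|=R$ and $\mu_J[\theta]=R/\sqrt2$. Conditioning on the centred noises gives
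$$
\operatorname{err}(\theta)\ge\sqrt2R\,\Bigl\|\frac{v_{J-1}}{1+v_{J-1}}-\frac12\Bigr\|_2.
$$
By concavity of $v\mapsto v/(1+v)$ and the bound on $\mathbb Ev_{J-1}$, this is at least $cRn/N$. If we also set $h=0$ for $j<J$, then $Nv_{J-1}\sim\chi^2_{N-1}$, and the same expression is at least $cR/\sqrt N$. This completes (a).

**Example 3. Interaction of the two errors.** In this example constants may depend on $K$. Let $d=d_y$ and $u=(\theta,s,x)\in\mathbb R\times\mathbb R^d\times\mathbb R^d$. The vector $x$ is static, while $\theta$ and $s$ are drawn afresh at each step. The two observation operators are
$$
h_1(u)=s,\qquad h_2(u)=\varepsilon x+\varepsilon d^{-1/2}\operatorname{sign}(\theta)\sin x,
$$
with the sine acting coordinatewise. Bold letters denote matrices with one row per particle, and a subscript $c$ denotes centring.

After the first analysis the $x$-particles are $\mathbf x=T\mathbf x_0$, where
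$$
T=I+\tfrac1N\bigl(\mathbf 1y_1^{\dagger\top}-\widehat{\mathbf y}\bigr)(I+\mathcal C(s))^{-1}\mathbf s_c^\top.
$$
The matrix $T$ is independent of the standard Gaussian matrix $\mathbf x_0$. Write $T=\mathbf 1\tau^\top+T_c$ with $\tau=T^\top\mathbf 1/N$. If $\overline y$ is the mean of the $\widehat y_1^{(i)}$, then
$$
\|T_c\|\le1+\frac{\|\widehat{\mathbf y}_c\|\|\mathbf s_c\|}N,\qquad N|\tau|^2=1+(y_1^\dagger-\overline y)^\top\mathcal C(s)(I+\mathcal C(s))^{-2}(y_1^\dagger-\overline y).
$$
So $\|T_c\|$ and $|\tau|$ have moments bounded uniformly in $d$, and $|\tau|\ge c$ with probability tending to one.

At the second step we have $\|\mathcal C^{hh}\|\le2\varepsilon^2(1+\|T_c\mathbf x_0\|^2/N)$. Hence, in every $L^q$,
$$
\|\mathcal C^{hh}\|=O(\varepsilon^2),\qquad |\mathcal C^{\theta h}|=O(\varepsilon),\qquad |\overline x|=O(\sqrt d),\qquad |\overline h-\varepsilon\overline x|\le\varepsilon.
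$$
The datum $y_2^\dagger$ and the observation perturbations are centred and independent of the gain. Therefore
$$
-\mathbb E\overline\theta_2=\mathbb E\bigl[\mathcal C^{\theta h}(I+\mathcal C^{hh})^{-1}\overline h\bigr]=\varepsilon\,\mathbb E[\mathcal C^{\theta h}\overline x]+O(\varepsilon^2+\varepsilon^4\sqrt d).
$$

We average first over the fresh $\theta$-particles and then over $\mathbf x_0$. For centred jointly Gaussian variables, $\mathbb E[X\sin X']=\operatorname{Cov}(X,X')e^{-\operatorname{Var}(X')/2}$. With $T_i$ the rows of $T$, this gives
$$
\mathbb E[\mathcal C^{\theta h}\overline x\mid T]=\varepsilon\sqrt{\frac{2d}\pi}\Bigl(1-\frac1N\Bigr)\frac1N\sum_i(\tau\cdot T_i)e^{-|T_i|^2/2}.
$$
The last average is at least $|\tau|^2e^{-(|\tau|+\|T_c\|)^2/2}-\|T_c\||\tau|/\sqrt N$. For large $d$ this has expectation at least $c$. Thus
$$
-\mathbb E\overline\theta_2\ge c\varepsilon^2\sqrt d-C(\varepsilon^2+\varepsilon^4\sqrt d).
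$$
On the other hand, $\mathbb E\mu_2[\theta]=0$ by the tower property. This proves (c). $\square$

## 3 Discussion and Future Directions

Without a stability assumption, the nonlinearity and the sampling error both accumulate like $\sqrt J$ for typical data. In fixed dimension, the filter is therefore accurate for a number of steps of order $\min\{\varepsilon^{-2},N\}$, and in general for no longer. Three questions are left open.

1. In case (M), the exact order of the error for $Jd_y\ll N\ll rJd_y$ is not determined. This range arises only when $r$ is large.
2. The sampling terms in Theorem 2.5(a) are attained with a time-dependent observation operator and one large observation. We do not show that the sampling terms of Remark 2.4 are attained by a time-independent model with bounded data.
3. As in [4], the model is close to a given affine model on the whole space. It would be useful to require closeness only in the region occupied by the ensemble.

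## References

[1] O. Al-Ghattas, J. Bao and D. Sanz-Alonso. Ensemble Kalman filters with resampling. arXiv:2308.08751.

[2] O. Al-Ghattas and D. Sanz-Alonso. Non-asymptotic analysis of ensemble Kalman updates: effective dimension and localization. arXiv:2208.03246.

[3] G. Burgers, P. J. van Leeuwen and G. Evensen. Analysis scheme in the ensemble Kalman filter. *Mon. Weather Rev.* 126, 1998.

[4] E. Calvello, P. Monmarché, A. M. Stuart and U. Vaes. Accuracy of the ensemble Kalman filter in the near-linear setting. arXiv:2409.09800.

[5] J. A. Carrillo, F. Hoffmann, A. M. Stuart and U. Vaes. The mean-field ensemble Kalman filter: near-Gaussian setting. *SIAM J. Numer. Anal.* 62, 2024.

[6] E. Calvello, J. A. Carrillo, F. Hoffmann, P. Monmarché, A. M. Stuart and U. Vaes. Statistical accuracy of the ensemble Kalman filter in the near-linear setting. arXiv:2503.16154.

[7] P. Del Moral and M. Gerber. A perturbation theory for Feynman–Kac models and their particle interpretations. arXiv:2610.21587.

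[8] P. Del Moral and E. Horton. A theoretical analysis of one-dimensional discrete generation ensemble Kalman particle filters. arXiv:2107.01855.

[9] P. Del Moral, B. Nasri and B. Rémillard. Fluctuations and long-time stability of multivariate ensemble Kalman filters. arXiv:2601.17392.

[10] G. Evensen. Sequential data assimilation with a nonlinear quasi-geostrophic model using Monte Carlo methods to forecast error statistics. *J. Geophys. Res.* 99, 1994.

[11] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[12] F. J. N. Jorgensen, R. Baptista, F. Hoffmann and Y. Marzouk. Quantitative Wasserstein propagation of chaos for transport ensemble filters. arXiv:2606.25346.

[13] T. Kailath, A. H. Sayed and B. Hassibi. *Linear Estimation*. Prentice Hall, 2000.

[14] F. Le Gland, V. Monbet and V.-D. Tran. Large sample asymptotics for the ensemble Kalman filter. In *The Oxford Handbook of Nonlinear Filtering*, 2011.

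[15] J. Mandel, L. Cobb and J. D. Beezley. On the convergence of the ensemble Kalman filter. *Appl. Math.* 56, 2011.

[16] I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22, 1994.

[17] W. Sacher and P. Bartello. Sampling errors in ensemble Kalman filtering. Part I: Theory. *Mon. Weather Rev.* 136, 2008.

[18] R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.

## Appendix A. Technical Results for Theorem 2.2

In both appendices Assumption H holds and $\delta\le1/20$. The results of this appendix apply to both versions of the filter.

### A.1 Covariance Increments

Expanding $(I-L_jE_j^\top)U_j(I-E_jL_j^\top)$ and using $E_j^\top F_{2j}F_{2j}^\top E_j\preceq D_j$, we find for every $t$ that
$$
\mathcal C(Z_t')+F_tF_t^\top=\mathcal C(Z_t'')+G_tG_t^\top+\rho_t,\qquad G_tG_t^\top\preceq2F_tF_t^\top+2\rho_t.\tag{A.1}
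$$
It follows from (2.5) that $V_t-V_{t-1}=\alpha_t+\beta_t$, where
$$
\alpha_t=\mathcal C(Z_t')-\mathcal C(Z_{t-1}),\qquad \beta_t=\mathcal C(Z_t''+G_t\omega_t)-\mathcal C(Z_t'')-G_tG_t^\top.\tag{A.2}
$$
Given the data, $\alpha_t$, $Z_t''$, $G_t$ and $\rho_t$ depend only on noises with index less than $t$.

**Lemma A.1 (Drift).** *For every $t$, $\|\sum_{l\le t}\alpha_l\|_F\le5\delta\sqrt{\Lambda_+}$. For the mean field filter, $\beta_t=0$.*

*Proof.* The second claim follows from the independence of $\omega_t$ and $Z_t''$. For the first, write $\alpha_l=X_lF_l^\top+F_lX_l^\top$ with $X_l=\mathcal C(Z_{l-1}+\frac12F_lp_l,\,p_l)$. The Cauchy–Schwarz inequality, applied column by column, gives $\|\mathcal C(X,X')\|_F^2\le\|\mathcal C(X)\|\operatorname{tr}\mathcal C(X')$. Hence $X_0=0$ and
$$
\|X_l\|_F\le\varepsilon\bigl(\sqrt{\Lambda_+}+\varepsilon/2\bigr)\le\tfrac32\varepsilon\sqrt{\Lambda_+}.
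$$
Now $\sum_{l\le t}X_lF_l^\top=(X_0,\dots,X_t,0,\dots,0)F^\top$ and $\|F\|=1$. This matrix therefore has Frobenius norm at most $\frac32\varepsilon\sqrt{2J\Lambda_+}$. Adding its transpose gives the claim. $\square$

### A.2 The True Filter

Let $\mathbb P_0$ be the law of the affine model. Along its trajectory, put $p_0=0$, $p_{2j-1}=f(u_{j-1})$ and $p_{2j}=g(u_j)$. Define
$$
\ell=p\cdot\omega-\tfrac12|p|^2,\qquad \mathcal L=e^\ell.
$$
Under $\mathbb P=\mathcal L\,\mathbb P_0$ the blocks $\omega_t-p_t$ are independent standard Gaussians. So $\mathbb P$ is the law of the nonlinear model.

**Lemma A.2 (True Filter and Kalman Filter).** *We have $\mathbb E_0\mathcal L^2\le C$. Let*
$$
\chi=\sup\bigl\{|\mu_J[\psi]-\gamma_J[\psi]|:\operatorname{Var}_{\gamma_J}\psi\le1\bigr\}.
$$
*Then $\chi\le CR\delta$ in case (F), and $\|\chi\|_2\le C\delta$ in case (M).*

*Proof.* Let $\mathbb E_0^\dagger$ denote expectation under the Gaussian conditional law of $\omega$ given $F_Y\omega=\iota^\dagger$. On this affine subspace, multiplying the Gaussian density by $\mathcal L$ gives a multiple of $\exp(-\frac12|\omega-p|^2)$. There we also have $\omega_{2j}-p_{2j}=\Gamma^{-1/2}(y_j^\dagger-h(u_j))$. Comparison with (1.4) shows that $\mu_J[\psi]=\mathbb E_0^\dagger[\mathcal L\psi(u_J)]/\mathbb E_0^\dagger\mathcal L$ for every data sequence. Thus
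$$
\mu_J[\psi]-\gamma_J[\psi]=\frac{\mathbb E_0^\dagger\bigl[(\mathcal L-1)(\psi(u_J)-\gamma_J[\psi])\bigr]}{\mathbb E_0^\dagger\mathcal L},\qquad \chi\le\mathbb E_0^\dagger[(\mathcal L-1)^2]^{1/2}\,\mathbb E_0^\dagger[\mathcal L^{-1}].\tag{A.3}
$$
By convexity, for $0<\vartheta\le1$,
$$
|\mathcal L^{\pm1}-1|\le\vartheta e^{|\ell|/\vartheta}.\tag{A.4}
$$
We may assume $\delta>0$.

**Case (M).** Each $p_t$ depends only on earlier blocks and has norm at most $\varepsilon$. Successive conditioning gives $\mathbb E_0e^{\lambda p\cdot\omega}\le e^{\lambda^2\delta^2}$ for real $\lambda$. So $e^{|\ell|/\delta}$ has bounded moments, and (A.4) gives $\|\mathcal L^{\pm1}-1\|_{L^q(\mathbb P_0)}\le C_q\delta$. By (A.3) and the inequalities of Hölder and Jensen, $\mathbb E_0\chi^4\le C\delta^4$. Hence $\mathbb E\chi^2=\mathbb E_0[\mathcal L\chi^2]\le C\delta^2$.

**Case (F).** Let $\Pi$ be the block diagonal matrix whose block $t$ is the orthogonal projection onto the row space of $(F_t)_Y$. Each block has rank at most $r$, so $\Pi$ has rank at most $3Jr\le3R^2$. Also $F_Y=F_Y\Pi$. We have
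$$
|\ell|\le|p\cdot(I-\Pi)\omega|+\sqrt2\,\delta|\Pi\omega|+\delta^2.
$$
The vector $(I-\Pi)\omega$ has independent blocks and is independent of $\Pi\omega$, which determines the data. Conditionally on $\Pi\omega$, the exponential bound of the previous paragraph therefore holds for $p\cdot(I-\Pi)\omega$.

Given the data, $\Pi\omega$ equals $F_Y^\top\iota^\dagger$ plus a standard Gaussian vector in a space of dimension at most $3R^2$. Moreover $|F_Y^\top\iota^\dagger|\le R$. It follows that $\mathbb E_0^\dagger e^{2|\ell|/(R\delta)}\le C$. Now apply (A.3) and (A.4) with $\vartheta=R\delta$. $\square$

### A.3 Data Generated by the Model

**Lemma A.3 (Data Term).** *In case (M), for $q\ge2$,*
$$
\|B\iota^\dagger\|_q\le C_q\,\sup\|\Lambda B\|_{4q}\,\Bigl(1+\sup\|\Lambda^2(V-I)\|_{4q}\Bigr),
$$
*where the suprema are over fixed data sequences.*

*Proof.* By Proposition 2.1, each $D_j$ is a Schur complement in a principal submatrix of $V$. Its spectrum thus lies in $[\Lambda^{-1},\Lambda]$. From $V_{YY}=L_YDL_Y^\top$ we get $\|L_Y\|\le\Lambda$ and $\|L_Y^{-1}\|\le\Lambda$. The strictly lower block triangular part of
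$$
(V_{YY}-I)L_Y^{-\top}=L_YD-L_Y^{-\top}
$$
is $(L_Y-I)D$. Together with $L_z=BL_Y$, this gives
$$
\|L_Y-I\|_F\le\Lambda^2\|V-I\|_F,\qquad \|L_z\|_F\le\Lambda\|B\|_F.
$$

Now write
$$
B\iota^\dagger=L_z\iota^\dagger-B(L_Y-I)\iota^\dagger.
$$
Suppose first that the data have law $\mathbb P_0$. Then the $\iota_j^\dagger$ are independent standard Gaussians, and $L_j$ depends only on the particle noises and on $\iota_1^\dagger,\dots,\iota_{j-1}^\dagger$. So $L_z\iota^\dagger$ and $(L_Y-I)\iota^\dagger$ are sums of martingale differences. Their total conditional variances are $\|L_z\|_F^2$ and $\|L_Y-I\|_F^2$.

By (1.2) and Hölder's inequality, the stated bound holds for the $L^{2q}$ norm under $\mathbb P_0$. Since $\mathbb E_0\mathcal L^2\le C$, it holds for the $L^q$ norm under $\mathbb P$. $\square$

## Appendix B. Technical Results for Theorem 2.3

In this appendix $k=1$, the ensemble is finite, and the data are fixed and arbitrary.

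### B.1 Moment Bounds

**Lemma B.1 (Extreme Eigenvalues).** *If $q\ge2$ and $N\ge C_qn$, then $\|\Lambda\|_q\le C_q$.*

*Proof.* **Step 1. A tilted quadratic form.** Fix a unit vector $a$ and a sign $\kappa=\pm1$. Put
$$
s_t=a^\top\Bigl[\mathcal C(Z_t)+\bigl(1+\tfrac\kappa2\bigr)\sum_{l\le t}\rho_l+\bigl(1-\tfrac\kappa2\bigr)\sum_{l>t}F_lF_l^\top\Bigr]a.
$$
Then $\frac12a^\top V_ta\le s_t\le\frac32a^\top V_ta$. For a given $t$, write
$$
v=a^\top\mathcal C(Z_{t-1})a,\qquad \varphi=|F_t^\top a|^2,\qquad \varrho=a^\top\rho_ta,\qquad \sigma=|G_t^\top a|.
$$
By (A.2),
$$
\widetilde s:=s_t-a^\top\beta_ta=s_{t-1}+a^\top\alpha_ta+\tfrac\kappa2(\varphi+\varrho).
$$
Since $s_{t-1}\ge v+\varphi/2$,
$$
|a^\top\alpha_ta|\le2\varepsilon\sqrt{v\varphi}+\varepsilon^2\varphi\le\tfrac14\varphi+4\varepsilon^2s_{t-1}.
$$
By (A.1), $\sigma^2\le2(\varphi+\varrho)$. Hence
$$
\kappa\bigl(\widetilde s-\kappa\sigma^2/8-s_{t-1}\bigr)\ge-4\varepsilon^2s_{t-1}.\tag{B.1}
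$$

**Step 2. A supermartingale.** Condition on the noises with index less than $t$. Identify centred vectors of $\mathbb R^N$ with $\mathbb R^{N-1}$. There are then fixed $x\in\mathbb R^{N-1}$ and $c_0\ge0$ such that $\widetilde s=|x|^2/N+\sigma^2+c_0$, and $s_t$ has the law of $W_1$, where
$$
W_\tau=\frac1N|x+\sigma\zeta_\tau|^2+c_0+\Bigl(1-\frac\kappa8\Bigr)(1-\tau)\sigma^2
$$
and $\zeta$ is a Brownian motion in $\mathbb R^{N-1}$.

The process $W$ has drift $(\kappa/8-1/N)\sigma^2$ and quadratic variation rate at most $4\sigma^2W/N$. If $\sigma>0$, it is positive on $[0,1)$. Take $\lambda=N/32$ and $N\ge48$. By Itô's formula, the drift of $W^{-\kappa\lambda}$ is at most
$$
\lambda\sigma^2W^{-\kappa\lambda-1}\Bigl(-\frac18+\frac{2\lambda+3}N\Bigr)\le0.
$$
Note that $W_0=\widetilde s-\kappa\sigma^2/8$. Localization, Fatou's lemma and (B.1) give
$$
\mathbb E_{t-1}s_t^{-\kappa\lambda}\le W_0^{-\kappa\lambda}\le e^{8\lambda\varepsilon^2}s_{t-1}^{-\kappa\lambda}.
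$$
If $\sigma=0$, then $W$ is constant and the same conclusion holds.

Since $s_{-1}=1-\kappa/2$ and $(2J+1)\varepsilon^2\le1$, the maximal inequality for nonnegative supermartingales gives, for all $x>0$,
$$
\mathbb P\Bigl(\max_ta^\top V_ta\ge x\Bigr)\le(C/x)^\lambda,\qquad \mathbb P\bigl(a^\top Va\le1/x\bigr)\le(C/x)^\lambda.
$$

**Step 3. Nets.** A $\frac14$-net gives $\mathbb P(\Lambda_+\ge x)\le12^{n+1}(2C/x)^\lambda$. Suppose next that $x\ge1$ and $\Lambda_+\le x\le\|V^{-1}\|$. Then a $(1/x)$-net contains a vector $a$ with $|V^{1/2}a|\le2x^{-1/2}$. This event has probability at most $(3x)^{n+1}(4C/x)^\lambda$.

If $\lambda\ge2(n+1)$, these bounds give $\mathbb P(\Lambda\ge x)\le(C/x)^{\lambda/2}$ for $x\ge1$, with a larger absolute constant. If also $\lambda\ge4q$, integration proves the lemma. $\square$

### B.2 Fluctuations

**Lemma B.2 (Fluctuations of $V$).** *Let $q\ge2$ and $N\ge C_qn$. For deterministic unit vectors $a$ and $a'$,*
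$$
\begin{aligned}
\|a^\top(V-I)a'\|_q&\le C_q\bigl(\delta+N^{-1/2}\bigr),\\
\|(V-I)a\|_q&\le C_q\bigl(\delta+\sqrt{n/N}\bigr),\\
\|V-I\|_q&\le C_q\bigl(\delta+\sqrt{rn/N}\bigr).
\end{aligned}
$$

*Proof.* The matrices $\beta_t^\circ=\beta_t+G_tG_t^\top/N$ are martingale differences, and
$$
V-I=\sum_t\alpha_t-\frac1N\sum_tG_tG_t^\top+\sum_t\beta_t^\circ.
$$
Lemmas A.1 and B.1 bound the first sum by $C_q\delta$ in $L^q$. By (A.1),
$$
\sum_tG_tG_t^\top\preceq2I+2V\preceq4\Lambda I.\tag{B.2}
$$
So the second term has operator norm at most $4\Lambda/N$ and Frobenius norm at most $4\Lambda\sqrt{n+1}/N$. It therefore satisfies all three bounds.

For the martingale, put $\Omega_t=\mathcal C(Z_t'')+G_tG_t^\top$. By (A.1),
$$
\Omega_t\preceq\mathcal C(Z_t')+F_tF_t^\top\preceq2\,\mathcal C(Z_{t-1})+3F_tF_t^\top\preceq3\Lambda I.
$$
Note that $O_{j-1}=(O_j+Q_jH)M$. For $t\in\{2j-1,2j\}$, the range of $\mathcal C(Z_t')+F_tF_t^\top$ thus lies in the sum of the ranges of $O_j$ and $Q_j$. For $t=0$ it lies in the range of $O_0$. Hence $\Omega_t$ has rank at most $\min\{d_u+d_y,n+1\}\le2r$, and $\operatorname{tr}\Omega_t\le6r\Lambda$.

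Given the past, $a^\top\beta_t^\circ a'$ is the sum of a linear form and a centred quadratic form in the $\omega_t^{(i)}$, and these are uncorrelated. The linear form has variance at most
$$
\frac2N\Bigl(a^\top\mathcal C(Z_t'')a\,|G_t^\top a'|^2+a'^\top\mathcal C(Z_t'')a'\,|G_t^\top a|^2\Bigr).
$$
The quadratic form has variance at most $\frac2N|G_t^\top a|^2|G_t^\top a'|^2$. Therefore
$$
\mathbb E_{t-1}(a^\top\beta_t^\circ a')^2\le\frac2N\Bigl(a^\top\Omega_ta\,|G_t^\top a'|^2+a'^\top\Omega_ta'\,|G_t^\top a|^2\Bigr).
$$

We sum this over $t$ using (B.2). We then sum also over $a'$, and finally over $a$, in an orthonormal basis. This gives, in turn,
$$
\sum_t\mathbb E_{t-1}(a^\top\beta_t^\circ a')^2\le\frac{C\Lambda^2}N,\qquad \sum_t\mathbb E_{t-1}|\beta_t^\circ a|^2\le\frac{C\Lambda^2n}N,\qquad \sum_t\mathbb E_{t-1}\|\beta_t^\circ\|_F^2\le\frac{C\Lambda^2rn}N.
$$
The three estimates now follow from (1.2) and Lemma B.1. $\square$
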